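# Connectivity games in linear time and the complexity of explicit Müller games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a connectivity game, one player tries to visit every vertex of a finite graph infinitely often against an opponent. Liang, Khoussainov, Takisaka and Xiao solved these games by maintaining strongly connected components incrementally, and used the solution as a subroutine for explicitly given Müller games. We solve connectivity games in linear time. The same algorithm finds the terminal components of a directed hypergraph in linear time, removing the inverse Ackermann factor from Allamigeon's bound. We then give three faster algorithms for explicit Müller games, one of which gains a polynomial factor when there are many winning sets. Finally, we prove that explicit Müller games can be solved in truly subquadratic time if and only if Orthogonal Vectors can.

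## 1 Introduction

### 1.1 Explicit Müller games

Games on finite graphs model a reactive system playing against its environment. A *Müller game* is a tuple $\mathcal G=(V_0,V_1,E,\Omega)$ in which:

- $V=V_0\cup V_1$ is a finite set of vertices, with $V_0\cap V_1=\emptyset$;
- $E\subseteq (V_0\times V_1)\cup(V_1\times V_0)$ is the set of edges;
- $\Omega$ is a family of non-empty subsets of $V$, the *winning sets*.

A token moves along the edges, and player $\sigma$ chooses the move at the vertices of $V_\sigma$. Player 0 wins a play $\rho$ if the set $\mathsf{Inf}(\rho)$ of vertices visited infinitely often belongs to $\Omega$. Player 1 wins all other plays. These games are determined, and solving one means computing the two winning regions $Win_0(\mathcal G)$ and $Win_1(\mathcal G)$.

The game is *explicit* if the input lists all the winning sets. Throughout,
$$n=|V|,\qquad m=|E|,\qquad k=|\Omega|\ge1,\qquad L=\sum_{W\in\Omega}|W|.$$
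We write $E(X)$ and $E^{-1}(X)$ for the successors and predecessors of $X$. We assume that every vertex has a successor, so $m\ge n$. (In [15] a dead end is a win for player 1. Under that convention, first delete in linear time the vertices from which player 1 can force a dead end, and the winning sets that meet them.) Our machine is the word RAM with words of logarithmic length.

Horn [11] gave the first polynomial time algorithm for explicit Müller games. Liang, Khoussainov, Takisaka and Xiao [15] found a gap in his proof, supplied a correct one, and reduced the running time to
$$O\big(k(n+k)\,|V_0|\log|V_0|\big).\tag{1}$$
This is the total cost of their connectivity tests. Finding the inclusions among the winning sets is not charged separately. For very large $\Omega$, Liang, Khoussainov and Xiao [16] later obtained the bound $O(2^nnm)$.

### 1.2 Connectivity games

**Definition 1.** A *connectivity game* is a Müller game with $\Omega=\{V\}$.

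Under the name of update games, these were solved in time $O(nm)$ in [3, 7]. The paper [15] reduces them to incremental maintenance of strongly connected components and obtains the bounds
$$O\big((\sqrt{|V_1|}+1)m+|V_1|^2\big)\quad\text{and}\quad O\big(n|V_0|\log|V_0|\big).$$
The incremental problem has since been solved in time $m^{1+o(1)}$ [5].

A better benchmark comes from directed hypergraphs. Allamigeon [2] finds the terminal strongly connected components of a hypergraph in linear time up to a factor $\alpha(n)$, the inverse Ackermann function. Through the translation in Section 2, his algorithm solves connectivity games in time $O(m\alpha(n))$. This is the best earlier bound known to us.

### 1.3 Our contributions

**1.** We solve connectivity games in time $O(n+m)$, which is optimal. The algorithm also finds all terminal components of a directed hypergraph in linear time (Theorem 2). It combines Allamigeon's bookkeeping for hyperarcs with path-based search [8]. The new point is that only neighbouring intervals of the discovery order need ever be merged. In that case set union takes linear time, by a theorem of Gabow and Tarjan [9].

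**2.** We give three algorithms for explicit Müller games.

- The first takes time $O(k(m+L))$, or $O(k(m+k|V_0|))$ when the inclusions are known (Theorem 3). As $m\le2|V_0||V_1|$, this removes the logarithm from (1), and it gains more on sparse graphs.
- The second is a Las Vegas algorithm with expected time $O(k(k+n^5)|V_0|^{1/2}n^{\varepsilon})$ for any fixed $\varepsilon>0$, inclusion tests included (Theorem 4). For $k\ge n^5$ it replaces the factor $|V_0|\log|V_0|$ in (1) by $|V_0|^{1/2}n^\varepsilon$.
- The third takes time $O(2^nn)$ (Theorem 5). This improves [16] by a factor $m$, and is linear in the input size when $k=\Theta(2^n)$.

**3.** Horn's bound is cubic in $k$ and (1) is quadratic. We show that the exponent can be lowered again, at a cost polynomial in $n$, exactly when the moderate-dimension Orthogonal Vectors conjecture [10] is false (Theorem 6). This conjecture remains open, although a refutation of the Strong Exponential Time Hypothesis has been announced; see [6]. Our theorem is an equivalence, so it applies whichever way the conjecture is decided. Unconditionally, we obtain time $k^{2-1/O(\log c)}$ when $n\le c\log k$.

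We do not determine the best dependence on $n$ for Müller games. In particular, we do not know whether the factor $|V_0|^{1/2}$ in Theorem 4 can be removed.

## 2 A characterization theorem

### 2.1 Directed hypergraphs

A *hypergraph* $\mathcal H$ consists of a vertex set $U$ and a list of *hyperarcs* $a=(T(a),H(a))$. The *tail* $T(a)$ and the non-empty *head* $H(a)$ are subsets of $U$. The size of $\mathcal H$ is
$$\|\mathcal H\|=|U|+\sum_a\big(|T(a)|+|H(a)|\big).$$

A set $X\subseteq U$ is *closed* if $T(a)\subseteq X$ implies $H(a)\subseteq X$ for all $a$. The *closure* of $X$ is its least closed superset, and the usual counter algorithm computes it in linear time. The *terminal components* are the minimal non-empty closed sets. We call $\mathcal H$ *strongly connected* if $U$ is the only non-empty closed set.

Empty tails can be removed without changing the non-empty closed sets. Let $Z$ be the union of the heads of the hyperarcs with empty tail, and choose $z\in Z$. Replace these hyperarcs by $(\{z\},Z)$ and by $(\{x\},\{z\})$ for all $x\in U$. In the rest of this subsection, and in Section 3, tails are non-empty.

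For a partition $P$ of $U$, let $\mathcal H/P$ be the digraph on the parts of $P$ that has an arc $B\to C$, for $B\ne C$, whenever some hyperarc has its tail inside $B$ and its head meeting $C$. Call $P$ *stable* if $\mathcal H/P$ is acyclic. A *contraction* replaces the parts on a cycle of $\mathcal H/P$ by their union.

**Lemma 1.** *Let $P$ be a stable partition obtained from the singletons by contractions. Then $P$ is the finest stable partition, which we denote $P(\mathcal H)$. The terminal components are the sinks of $\mathcal H/P$, and $\mathcal H$ is strongly connected if and only if $P=\{U\}$.*

*Proof.* Suppose that $P'$ refines a stable partition $Q$. A cycle of $\mathcal H/P'$ lies within one part of $Q$, since otherwise it would give a cycle of $\mathcal H/Q$. So contractions preserve refinement of $Q$, and $P$ refines $Q$.

Every closed set is a union of parts, by induction on the contractions. Indeed, a closed set that contains one part on a cycle meets the next part, and so contains it.

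A sink is closed, and hence is a terminal component. Conversely, a non-empty closed set contains every part reachable from its own parts, and so contains a sink. The last claim follows. ∎

### 2.2 The hypergraph of a subgame

A non-empty set $U\subseteq V$ is a *subgame* if each of its vertices has a successor in $U$. We write $\mathcal G(U)$ for the game restricted to $U$. A subgame $X\subseteq U$ is a *$\sigma$-trap* in $\mathcal G(U)$ if $E(X\cap V_\sigma)\cap U\subseteq X$. The *$\sigma$-attractor* of a set consists of the vertices from which player $\sigma$ can force a visit to it.

We use three standard facts [20]. The complement of a $\sigma$-attractor is empty or a $\sigma$-trap. A $\sigma$-trap in a $\sigma$-trap is a $\sigma$-trap. A non-empty winning region of player 0 is a 1-trap, and player 0 wins that subgame from every vertex.

Call $W\in\Omega$ *good* if it is a subgame and player 0 wins $\mathcal G(W)$ from every vertex. For each $W\in\Omega$, fix a vertex $h_W\in W$ and put
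$$Out(W)=E(W\cap V_1)\setminus W\subseteq V_0.$$

**Definition 2.** For a subgame $U$, the hypergraph $\mathcal A_U$ on $U$ has the following hyperarcs:

- $(\{u\},\{v\})$ for each edge $(v,u)$ inside $U$ with $v\in V_0$;
- $(E(v)\cap U,\{v\})$ for each $v\in V_1\cap U$.

The hypergraph $\mathcal H_U$ has, in addition, the hyperarc $(Out(W)\cap U,\{h_W\})$ for each good $W\subsetneq U$. We write $cl_U$ for closure in $\mathcal H_U$.

Closure in $\mathcal A_U$ is the 0-attractor. The hyperarc of $W$ plays the role of the vertex that Horn's construction adds for $W$, so Theorem 1 below is a form of the reduction in [11, 15]. We give a direct proof. It shows that one head vertex suffices, which Theorem 4 needs.

The first step is an argument of McNaughton [17].

**Lemma 2.** *Let $U$ be a subgame, and let $\sigma$ be the winner of the plays with $\mathsf{Inf}(\rho)=U$. Suppose that for each $v\in U$, from every vertex of $\mathcal G(U)$, player $\sigma$ can force the play to visit $v$ or to be won by $\sigma$. Then $\sigma$ wins $\mathcal G(U)$ from every vertex.*

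*Proof.* Player $\sigma$ takes the vertices as targets in cyclic order, moving to the next target when the current one is visited. If some target is kept forever, $\sigma$ wins. Otherwise $\mathsf{Inf}(\rho)=U$. ∎

**Lemma 3.** *Let $X\subsetneq U$ be closed in $\mathcal A_U$, and let $Y=U\setminus X$. Suppose that no good $W\subseteq Y$ satisfies $Out(W)\cap Y=\emptyset$. Then player 1 wins $\mathcal G(U)$ from every vertex of $Y$ while keeping the play inside $Y$.*

*Proof.* The set $Y$ is a 0-trap, so it suffices to show that player 0 wins nowhere in $\mathcal G(Y)$. Suppose otherwise. Choose a minimal 1-trap $W$ of $\mathcal G(Y)$ such that player 0 wins $\mathcal G(W)$ everywhere. Then $Out(W)\cap Y=\emptyset$.

For $v\in W$, let $W_v$ be the complement of the 1-attractor of $v$ in $\mathcal G(W)$. It is empty or a 1-trap. By minimality, player 0 wins nowhere in $\mathcal G(W_v)$. So in $\mathcal G(W)$ player 1 can force a visit to $v$ or a win, by following a winning strategy of $\mathcal G(W_v)$ until the play enters the attractor.

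If $W\notin\Omega$, Lemma 2 shows that player 1 wins $\mathcal G(W)$, which is false. Hence $W$ is good, contrary to the assumption. ∎

Let $R_U(X)$ be the set of vertices of $\mathcal G(U)$ from which player 0 can force the play to visit $X$ or to have $\mathsf{Inf}(\rho)\in\Omega$.

**Lemma 4.** *If $X\ne\emptyset$ or $U$ is not good, then $cl_U(X)=R_U(X)$.*

*Proof.* The set $R_U(X)$ contains $X$ and is closed in $\mathcal A_U$. Let $W\subsetneq U$ be good, with $Out(W)\cap U\subseteq R_U(X)$. From $h_W$, player 0 follows a winning strategy of $\mathcal G(W)$. Either the play stays in $W$ and is won by player 0, or player 1 leaves $W$ and enters $R_U(X)$. So $h_W\in R_U(X)$. Thus $R_U(X)$ is closed in $\mathcal H_U$ and contains $cl_U(X)$.

Now let $Y=U\setminus cl_U(X)$. Suppose that a good $W\subseteq Y$ has $Out(W)\cap Y=\emptyset$. The hypothesis gives $W\neq U$. The hyperarc of $W$ then has its tail inside $cl_U(X)$ and its head outside, which is impossible. By Lemma 3, $R_U(X)$ is disjoint from $Y$. ∎

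**Theorem 1 (Characterization).**

1. *A subgame $U\in\Omega$ is good if and only if $\mathcal H_U$ is strongly connected.*
2. *If $V$ is not good, then $Win_0(\mathcal G)=cl_V(\emptyset)$.*

*In particular, player 0 wins a connectivity game everywhere if $\mathcal A_V$ is strongly connected, and nowhere otherwise.*

*Proof.* If $U$ is good, then $R_U(\{v\})=U$ for all $v\in U$. The converse holds by Lemma 2. So both parts follow from Lemma 4. In a connectivity game, $\mathcal H_V=\mathcal A_V$ has no empty tail, so $cl_V(\emptyset)=\emptyset$. ∎

## 3 Solving connectivity games in linear time

### 3.1 The search

The algorithm numbers the vertices in order of discovery. Discovered vertices are grouped into *blocks*. A block is either on a stack or has been popped, in which case its vertices are *finished*. A block $B$ on the stack has a least number $first(B)$ and a list $list(B)$ of hyperarcs and vertices. Merging two blocks concatenates their lists.

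As in [2], a hyperarc $a$ has a counter $c(a)$ and a root $r(a)$. The counter holds the number of undiscovered tail vertices. The root is the first tail vertex to be discovered.

```
DISCOVER(x):
  t := t+1;  num(x) := t;  push the block {x} with an empty list
  for each hyperarc a with x in T(a):
    if c(a) = |T(a)| then r(a) := x
    c(a) := c(a) - 1
    if c(a) = 0 and r(a) is not finished then
      add a to the list of the block that contains r(a)

SEARCH:
  t := 0;  c(a) := |T(a)| for every hyperarc a
  while some vertex x is undiscovered:
    DISCOVER(x)
    while the stack is not empty:
      B := the top block
      if list(B) is empty then pop B and mark its vertices finished
      else remove the first item of list(B); if it is
        (a) a hyperarc a:  if no vertex of T(a) is finished,
                           add the vertices of H(a) to list(B)
        (b) an undiscovered vertex y:  DISCOVER(y)
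        (c) a vertex y in a block on the stack:
              while num(y) < first(top block), merge the top two blocks
        (d) a finished vertex:  do nothing
```

*Figure 1. Computing the finest stable partition.*

**Lemma 5.** *The popped blocks form $P(\mathcal H)$, and the first of them is closed.*

*Proof.* Let $P$ be the current partition into blocks and undiscovered singletons. The following invariants hold between steps.

- **(I1)** Every number in a stack block is smaller than every number in a higher block. Hence the top block $B$ consists of all unfinished vertices with number at least $first(B)$.
- **(I2)** If a hyperarc $a$ is in $list(B)$, then all of $T(a)$ is discovered and $r(a)\in B$. If a vertex $y$ is in $list(B)$, then some hyperarc has its tail inside $B$ and has $y$ in its head.
- **(I3)** The digraph $\mathcal H/P$ has an arc from each stack block to the block directly above it.

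Pushes, pops and merges of the top two blocks preserve (I1). In case (a), $r(a)\in B$ has the least number in $T(a)$. If no tail vertex is finished, (I1) gives $T(a)\subseteq B$, so (I2) is preserved. In case (b), (I2) supplies the new arc required by (I3). Merges preserve both (I2) and (I3).

In case (c), suppose that $y$ lies below $B$. By (I2) and (I3), the blocks from that of $y$ up to $B$ form a cycle, and exactly these blocks are merged. Thus $P$ changes only by contractions.

Next, consider the moment when a block $B$ is popped, and a hyperarc $a$ with $T(a)\subseteq B$. When $c(a)$ reached zero, $a$ entered the list of a block contained in $B$. As $list(B)$ is now empty, $a$ was later removed. No vertex of $T(a)$ was finished at that time, so each $y\in H(a)$ entered the list. In turn, $y$ was removed while a block contained in $B$ was on top. After that step, $y$ was finished or had a number at least $first(B)$. By (I1), $y$ is now in $B$ or in a block popped earlier.

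So every arc of the final quotient leads to a block popped earlier. The final partition is stable and its first block is closed. Lemma 1 completes the proof. ∎

### 3.2 Running time

We use the theorem of Gabow and Tarjan [9] in the case where the union tree is a path:

> Starting from $S=\{0,1,\dots,s\}$, any on-line sequence of deletions of positive elements and of $q$ queries "find the largest element of $S$ that is at most $i$" can be performed in time $O(s+q)$.

**Theorem 2.** *The partition $P(\mathcal H)$ and the terminal components of a hypergraph $\mathcal H$ can be computed in time $O(\|\mathcal H\|)$. Connectivity games can be solved in time $O(n+m)$.*

*Proof.* Store blocks and lists as linked lists. Each hyperarc enters a list at most once, and then its tail and head are scanned at most once. There are fewer than $|U|$ merges. So all the work is linear, except possibly for locating the block that contains $r(a)$.

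For this, start with $S=\{0,\dots,|U|\}$. Delete $first(B)$ from $S$ whenever $B$ is popped or merged into the block below it. The elements of $S$ in $[1,t]$ are then exactly the values $first(B)$ of the stack blocks. By (I1), the query $num(x)$ for a discovered, unfinished vertex $x$ returns the value $first(B)$ of its block. An array indexed by this value gives the block. There is at most one query per hyperarc, so the queries take linear time in total.

One more scan of the hyperarcs finds the sinks of $\mathcal H/P(\mathcal H)$. For connectivity games, apply Theorem 1 and note that $\|\mathcal A_V\|=O(n+m)$. ∎

## 4 Explicitly given Müller games

### 4.1 The basic algorithm

Discard the winning sets that are not subgames, and process the rest by increasing size. When $U$ is reached, its good proper subsets are known. Build $\mathcal H_U$ and test it for strong connectivity. At the end, return $V$ as the region of player 0 if $V$ is good, and $cl_V(\emptyset)$ otherwise. Theorem 1 shows that this is correct.

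**Theorem 3.** *An explicit Müller game can be solved in time $O(k(m+L))$. If the $p$ pairs $W\subsetneq U$ of winning sets are supplied, it can be solved in time $O(km+p|V_0|)$.*

*Proof.* In time $O(m)$ per winning set $W$, test whether $W$ is a subgame and compute the incidence vectors of $W$ and $Out(W)$. For each $U$, the hypergraph $\mathcal A_U$ is built in time $O(m)$. Testing $W\subsetneq U$ takes time $O(|W|)$, and listing $Out(W)\cap U$ takes time $O(|U\cap V_0|)$. By Theorem 2, testing $\mathcal H_U$ costs no more than building it. The final closure takes time $O(m+kn)$. Summing gives both bounds. ∎

### 4.2 Many winning sets

The expensive step is writing down the tails $Out(W)\cap U$. We avoid it by running many searches together and watching one random vertex in each tail, much as SAT solvers watch literals. The random vertices are found by Seidel's method for witnesses of matrix products [18].

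We use rectangular matrix multiplication [14]: for every $\delta>0$, an $M\times M^{0.3}$ matrix and an $M^{0.3}\times M$ matrix can be multiplied with $O(M^{2+\delta})$ arithmetic operations.

**Theorem 4.** *For every $\varepsilon>0$, a Las Vegas algorithm solves explicit Müller games in expected time $O(k(k+n^5)|V_0|^{1/2}n^\varepsilon)$.*

*Proof.* Put $M=n^4$ and $\tau=\lceil|V_0|^{1/2}\rceil$. If $k<M$, Theorem 3 suffices, so let $k\ge M$. We follow the basic algorithm, but handle sets of equal size in *batches* of at most $M$. There are at most $k/M+n$ batches.

Fix a batch, and let $\mathcal D$ be the family of good sets of smaller size. Suppose that each $U$ in the batch and each $W\in\mathcal D$ is given a vector in $\{0,\dots,n\}^V$. All inner products between the two families can then be computed in time $O(Mk\,n^{\varepsilon/2})$. We call this operation a *product*.

*What the search needs.* For each $U$ in the batch, run Figure 1 on $\mathcal H_U$ until the first pop. By Lemmas 1 and 5, $U$ is good exactly when the popped block is $U$. No vertex is finished before then, so case (a) need not scan the tail.

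Two products determine all pairs $(U,W)$ with $W\subsetneq U$ and the sizes of their tails $T=Out(W)\cap U$. The hyperarcs of $\mathcal A_U$, and those replacing empty tails, are stored explicitly. They have size $O(n^2)$ for each $U$.

For each remaining pair, we can test membership in $T$ in constant time, and the head is a single vertex. The search needs only two more things from the pair: the moment at which the last vertex of $T$ is discovered, and, at that moment, the root of $T$.

Hyperarcs whose counters reach zero at the same discovery are added to their lists in a fixed order. Two-pass radix sort does this in total time $O(k+n\sqrt k)=O(k)$ for each $U$. Consequently the course of each search will not depend on the random choices below.

*Epochs.* Divide each search into at most $\tau$ epochs, each containing $\tau$ discoveries of vertices of $V_0$, except that the last may contain fewer. All searches of the batch finish one epoch before any starts the next. For a pair with tail $T\subseteq V_0$, let $T_j$ be the undiscovered part of $T$ at the start of epoch $j$. One product gives $|T_j|$ for all pairs.

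At the start of epoch $j$, we also try to give each pair with $T_j\neq\emptyset$ a *sentinel* in $T_j$. Identify $V$ with $\{1,\dots,n\}$. For each $i=1,\dots,\lceil\log_2n\rceil+1$, draw $\lceil6\log_2n\rceil$ independent sets $R\subseteq V$, including each vertex independently with probability $2^{-i}$. For each $R$, two products give the size and the sum of $T_j\cap R$ for all pairs. The sentinel is the element of the first intersection that is a singleton, if there is one.

For some $i$ we have $1/4<2^{-i}|T_j|\le1/2$. For that $i$, each draw gives a singleton with probability at least $1/8$. So a sentinel exists with probability at least $1-1/n$. By symmetry, it is uniform in $T_j$ when it exists.

*Following a tail.* Store the pairs of each search in buckets indexed by their sentinels. A pair with $T_j\ne\emptyset$ *wakes* when its sentinel is discovered, or at the start of the epoch if it has none. On waking, it scans the vertices of $V_0$ discovered so far in the epoch and computes its counter from $|T_j|$. It then updates the counter at each further discovery in $V_0$, and goes back to sleep when the epoch ends. This costs $O(\tau)$.

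A sleeping pair has an undiscovered sentinel, so no counter reaches zero unnoticed. When the counter does reach zero, the root lies in the first epoch in which $|T_j|$ dropped, which may be the current one. Scanning that epoch finds the root in time $O(\tau)$. The simulation is therefore always correct.

*Cost.* The sets $T_j$ do not depend on the random choices. After the last epoch, let $T_{j+1}$ denote the part of $T$ still undiscovered when the search stops. The expected number of epochs in which a given pair wakes is at most
$$\sum_{j:\,T_j\neq\emptyset}\left(\frac1n+\frac{|T_j|-|T_{j+1}|}{|T_j|}\right)\le1+\sum_{i=1}^n\frac1i=O(\log n).$$

A batch has at most $Mk$ pairs and uses $O(\tau\log^2n)$ products. Its expected cost is therefore $O(Mk\,\tau n^\varepsilon)$. Multiplying by $k/M+n$ gives the stated bound, which also covers the preprocessing and the final closure. ∎

### 4.3 Exponentially many winning sets

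As in [16], we use dynamic programming over subsets. By allowing subsets with dead ends, we can replace every attractor computation by a table lookup. Here a word holds $n$ bits, as it must in order to address the table.

**Theorem 5.** *An explicit Müller game can be solved in time $O(2^nn)$.*

*Proof.* For any $Y\subseteq V$, consider the game on the induced graph in which a player who cannot move loses. Write $Win_\sigma(Y)$ for its winning regions. For non-empty $Z\subseteq Y$, put
$$Y_{\sigma,Z}=Y\setminus\big(Z\cup(V_\sigma\cap E^{-1}(Z))\big).$$
We claim:

$(*)$ If a visit to $Z$ is declared an immediate win for $\sigma$ in the game on $Y$, then the opponent's winning region is $Win_{1-\sigma}(Y_{\sigma,Z})$.

Indeed, $\sigma$ wins from each removed vertex within one move. The remaining vertices of $\sigma$ keep all their moves, because the graph is bipartite. The opponent is deprived only of losing moves.

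Compute the regions of all sets $Y$ by increasing size. Suppose that we know a non-empty $Z\subseteq Win_\sigma(Y)$ for some $\sigma$. The declaration in $(*)$ then changes no winner, so one lookup gives the regions of $Y$. A dead end of $Y$ provides such a set $Z$.

If $Y$ has no dead end, let $\sigma$ be the winner of the plays with $\mathsf{Inf}(\rho)=Y$. Look up $Win_{1-\sigma}(Y_{\sigma,\{v\}})$ for every $v\in Y$. If all these sets are empty, $\sigma$ wins everywhere by $(*)$ and Lemma 2. If one is non-empty, it is contained in $Win_{1-\sigma}(Y)$ by $(*)$, and it serves as $Z$ for player $1-\sigma$.

With sets stored as words and $\Omega$ stored as a table, each $Y$ takes time $O(n)$. ∎

### 4.4 Applications

The paper [15] treats three special classes, taken from [12, 13]. A game is an *anti-chain game* if no winning set contains another. It is *fully separated* if each winning set has a vertex that lies in no other. It is *linear* if $\Omega$ is a chain. Theorem 3 improves the bounds of [15] for all three.

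**Corollary 1.** *Anti-chain games can be solved in time $O(km)$, fully separated games in time $O(nm)$, and linear games in time $O(n^2|V_0|)$.*

*Proof.* In the first two classes $p=0$. In the last two, $k\le n$. In a linear game the sizes of the sets determine the inclusions. ∎

## 5 Equivalence with Orthogonal Vectors

An instance of *Orthogonal Vectors* (OV) consists of two lists of at most $k$ vectors in $\{0,1\}^d$. The question is whether some vector of the first list and some vector of the second have disjoint supports. The moderate-dimension OV conjecture says that no algorithm takes time $k^{2-\varepsilon}d^{O(1)}$ with $\varepsilon>0$.

**Lemma 6.** *OV reduces in time $O(kd)$ to an explicit Müller game with $d+4$ vertices and at most $2k$ winning sets.*

*Proof.* Let $V_0=\{x,y\}$ and $V_1=\{u,w,c_1,\dots,c_d\}$. The edges are
$$x\to u,\quad u\to x,\quad u\to y,\quad y\to w,\quad w\to x,\quad x\to c_i,\quad c_i\to x\quad(1\le i\le d).$$
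For $a$ in the first list and $b$ in the second, take the winning sets
$$W_a=\{x,u\}\cup\{c_i:a_i=1\},\qquad U_b=\{x,y,u,w\}\cup\{c_i:b_i=0\}.$$
Then $W_a\subset U_b$ exactly when $a$ and $b$ are orthogonal.

Suppose that $W_a\subset U_b$. From $x$, player 0 visits $u$ and the vertices $c_i\in W_a$ in cyclic order. After each move of player 1 to $y$, player 0 also visits every $c_i\in U_b$ once. Then $\mathsf{Inf}(\rho)$ is $U_b$ if $y$ occurs infinitely often, and $W_a$ otherwise. So player 0 wins from $x$.

Suppose that there is no orthogonal pair. A minimal good set of the form $U_b$ would have no good proper subset, so $\mathcal H_{U_b}=\mathcal A_{U_b}$. But $\{y\}$ is closed in $\mathcal A_{U_b}$, which contradicts Theorem 1. Thus only sets $W_a$ can be good, and $Out(W_a)=\{y\}$. So $V$ is not good and $\mathcal H_V$ has no empty tail. By Theorem 1, player 0 wins nowhere. ∎

**Lemma 7.** *Suppose that OV on lists of at most $g$ vectors can be solved in time $f(g,d)\ge gd$. Then explicit Müller games can be solved in time $O(n^4k\,f(\lceil\sqrt k\rceil,2n))$.*

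*Proof.* Consider first a *round*: given at most $k$ query vectors and at most $k$ stored vectors of dimension $2n$, find an orthogonal stored vector for each query that has one. We use the grouping technique of [19]. Split both lists into groups of at most $g=\lceil\sqrt k\rceil$ vectors. For each of the $O(k)$ pairs of groups, repeat the following while the OV test succeeds: locate a successful query by binary search, find its partner by a scan, and delete the query. Since $k\le2^n$, a round takes time $O(nk\,f(g,2n))$.

Store each known good set $W$ as the vector $(\mathbf 1_W,\mathbf 1_{Out(W)})$. It is orthogonal to the query $(\mathbf 1_{V\setminus Y},\mathbf 1_Y)$ exactly when
$$W\subseteq Y\quad\text{and}\quad Out(W)\cap Y=\emptyset.$$

Let $U$ and $X$ be as in Lemma 4. To compute $cl_U(X)$, replace $X$ by its 0-attractor in $\mathcal G(U)$ and query $Y=U\setminus X$. If a set $W$ is returned, add $h_W$ to $X$ and repeat. Each added vertex is new and belongs to the closure. When no set is returned, Lemmas 3 and 4 show that the whole closure has been found. This takes at most $n+1$ queries.

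Process the winning sets by increasing size. For each size $s$ and each $i\le s$, compute the closure of the $i$-th vertex of $U$ for all subgames $U\in\Omega$ of size $s$ at once. By Theorem 1, these closures determine which of the sets are good. Including the final closure, there are $O(n^3)$ rounds. The attractor computations add time $O(km)$ per round, which is within the bound. ∎

Let $N=m+kn$, the size of the game when its winning sets are written as incidence vectors.

**Theorem 6.** *The following are equivalent.*

1. *For some $\varepsilon>0$, OV can be solved in time $k^{2-\varepsilon}d^{O(1)}$.*
2. *For some $\varepsilon>0$, explicit Müller games can be solved in time $k^{2-\varepsilon}n^{O(1)}$.*
3. *For some $\varepsilon>0$, explicit Müller games can be solved in time $O(N^{2-\varepsilon})$.*

*Proof.* We may assume that $\varepsilon\le1$. Lemma 7 shows that the first statement implies the second, with $\varepsilon/2$ in place of $\varepsilon$. Lemma 6 shows that the third implies the first, since its game has $N=O(kd)$.

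Assume the second statement, with time $O(k^{2-\varepsilon}n^c)$, and put $\gamma=\varepsilon/(c+1)$. If $n\le N^\gamma$, this time is $O(N^{2-\gamma})$. Otherwise $k\le N^{1-\gamma}$, and Theorem 3 gives time $O(kN)=O(N^{2-\gamma})$. So the third statement holds. ∎

The equivalence also holds for bounded-error randomized algorithms, by repeating each OV test $O(n)$ times.

Finally, for each constant $c\ge2$, OV on $g$ vectors of dimension $c\log g$ can be solved deterministically in time $g^{2-1/O(\log c)}$ [1, 4]. Substituting this in Lemma 7 gives an unconditional bound.

**Corollary 2.** *For each constant $c\ge2$, explicit Müller games with $n\le c\log k$ can be solved deterministically in time $k^{2-1/O(\log c)}$.* ∎
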